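\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\NN}{\mathcal{NN}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\supp}{supp}

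\title[Weighted approximation without the BAP]{Weighted universal approximation of differentiable maps without the bounded approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Key words:} Functional input neural networks, Nachbin theorem, weighted approximation, approximation property, infinite-dimensional manifold}

\begin{document}

\begin{abstract}
Schmocker and Teichmann proved that functional input neural networks approximate differentiable maps, together with their derivatives, in weighted norms. They assume the bounded approximation property for both the input and the output space. We show that, for first derivatives, the input space needs no approximation property of any kind. This follows from a weighted Nachbin theorem whose conditions are necessary and sufficient, involve no finite rank operators, and apply to a whole infinite-dimensional manifold at once. The output space needs only the ordinary approximation property, and this is optimal. For derivatives of any order on weighted domains, the ordinary approximation property of the input suffices and the output may be any Banach space. Counterexamples show that the first order result does not extend to second derivatives, and that Nachbin's classical conditions are insufficient even on Hilbert space.
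\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A learned map between function spaces is often differentiated afterwards, for instance to compute sensitivities or to solve an optimization problem. One therefore wants model classes that approximate a target map together with its derivatives. Random inputs rarely stay in a fixed compact set, so the error should be controlled on the whole input space.

On Euclidean spaces, the universal approximation theorem (UAT) of G.~Cybenko \cite{Cy} has a version with derivatives, see K.~Hornik \cite{Ho}. Functional input neural networks (FNNs) on weighted infinite-dimensional spaces were introduced in \cite{CST}. P.~Schmocker and J.~Teichmann \cite[Theorem~4.13]{ST} then proved a weighted UAT for FNNs that includes derivatives. Their argument is a reduction to finite dimensions in each chart. It requires that the model space has the bounded approximation property (BAP), that the approximating finite rank operators preserve the chart domain and are compatible with the networks, and that the output space has the BAP as well.

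This article determines which approximation properties are needed. The results are collected in Theorem~\ref{thm:uat}. For first derivatives, all assumptions on finite rank operators of the input space disappear, and we characterize the families of hidden layer maps that give universality. For example, linear hidden layer maps are universal on convex weighted domains in arbitrary locally convex spaces. They are also universal on complete weighted submanifolds, in one global norm, whereas the approximation in \cite{ST} depends on an atlas (see \cite[Remark~2.16]{ST}). The output space is only assumed to have the approximation property (AP), and the result fails for every output space without it. For derivatives of any order on weighted domains, we replace the BAP of the input by the AP and assume nothing about the output. From order two on, some hypothesis on the input is unavoidable, even for scalar output.

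The first order result comes from a new Nachbin theorem. L.~Nachbin \cite{Na49} showed that a unital algebra of differentiable functions on a finite-dimensional manifold is dense if it separates points and tangent vectors. J.~Lesmes \cite{Le} asked for similar conditions on Banach spaces. The theorems in \cite{Le,PG,AP,ST} give sufficient conditions by means of finite rank operators (see also \cite{Ll}). We show that Nachbin's conditions alone do not suffice on Hilbert space. What is missing is a quantitative separation of \emph{pairs} of points: the algebra has to separate them, up to a constant, as efficiently as the whole function space does (Theorem~\ref{thm:nachbin}).

Several ingredients have precedents. Uniform separation of points is the key condition in Stone--Weierstrass theorems for Lipschitz algebras \cite{We,GJR}, and a related metric condition governs density in metric Sobolev spaces \cite{FSS}. We use a smoothed form of the Kakutani--Stone lattice argument \cite{St}. Passing from uniform approximation with controlled Lipschitz constants to $C^1$-approximation, by a partition of unity, is a scheme used in \cite{Mo,HJ} and recently in \cite{Wa}. In our setting the cutoff functions need not have small supports, and the weights have to compensate for this.

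Among related results, F.~de~Feo \cite{dF} proves UATs with derivatives for encoder-decoder architectures, assuming the AP of the input space for approximation on compact sets. V.\,L.~Oliveira and V.\,G.~Pestov \cite{OP} characterize the AP of a complete input space by the finite-dimensional encoding of smooth maps into arbitrary output spaces. Lipschitz functions on general Banach spaces are approximated by smooth cylindrical functions, with control of Lipschitz bounds, in \cite{Pa} (see also \cite[Section~5]{CK}). Here we need convergence of the derivatives themselves, in a weighted norm and for nonlinear generators.

Section~\ref{sec:spaces} introduces the weighted spaces. Section~\ref{sec:nachbin} contains the Nachbin theorems, from which the UATs are derived in Section~\ref{sec:uat}. The counterexamples are in Section~\ref{sec:sharp}. Auxiliary results are proved in Appendices~\ref{app:a}--\ref{app:c}.

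\subsection{Notation}

Vector spaces are real and locally convex spaces are Hausdorff. Complex-valued functions are treated through their real and imaginary parts. The letter $Y$ denotes a non-zero Banach space and is omitted if $Y=\R$. For a space $\Hc$ of real functions, $\Hc\otimes Y$ is the span of the maps $h(\cdot)y$ with $h\in\Hc$ and $y\in Y$.

A locally convex space $X$, with dual $X^*$, has the \emph{AP} if a net of continuous finite rank operators converges to the identity uniformly on compact sets. For absolutely convex $L\subseteq X$, we write $\|v\|_L:=\inf\{t>0:v\in tL\}\in[0,\infty]$. The set of partitions of $\{1,\dots,j\}$ is $\mathscr{P}_j$, and $v_I:=(v_i)_{i\in I}$.

We fix $\theta\in C_b^\infty(\R)$ with $\theta(s)=s$ on $[-1,1]$, $|\theta|\le2$ and $0\le\theta'\le1$. The \emph{truncation} at level $r>0$ is $\theta_r(s):=r\theta(s/r)$. For $c>0$, the space $\mathscr{B}^k_c(\R)$ consists of all $h\in C^k(\R)$ such that $h^{(j)}(s)/(1+|s|)^c\to0$ as $|s|\to\infty$, for $j\le k$. Its norm is $\|h\|_{k,c}:=\max_{j\le k}\sup_s|h^{(j)}(s)|/(1+|s|)^c$. By cutting off and mollifying, $C_c^\infty(\R)$ is dense in it.

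\section{Weighted domains, manifolds, and function spaces}\label{sec:spaces}

\subsection{Weighted domains and manifolds}

A \emph{weight} on a Hausdorff space $\Omega$ is a function $\psi:\Omega\to(0,\infty)$ with compact sublevel sets $\{\psi\le R\}$. It is lower semicontinuous and bounded away from zero. We write $\varphi=o(\psi)$ if for each $\eps>0$ there is $R$ such that $\|\varphi\|\le\eps\psi$ on $\{\psi>R\}$.

\begin{definition}
Let $U$ be an open subset of a locally convex space $X$, let $k\in\mathbb{N}$, and let $\Psi=(\psi_j)_{j=0}^k$ be weights on $\Omega_j:=U\times X^j$. We call $(U,\Psi)$ a \emph{weighted domain of order $k$} if, for some $C_\Psi\ge1$,
\begin{equation}\label{eq:mono}
\psi_0(u)\le C_\Psi\psi_1(u,v_1),\qquad
\psi_{|I|}(u,v_I)\,\psi_{j-|I|}(u,v_{I^c})\le C_\Psi\psi_j(u,v_1,\dots,v_j)
\end{equation}
whenever $\emptyset\ne I\subsetneq\{1,\dots,j\}$, and if every continuous seminorm $p$ on $X$ satisfies
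\begin{equation}\label{eq:growth}
p(v_1)\cdots p(v_j)=o(\psi_j),\qquad j=1,\dots,k.
\end{equation}
\end{definition}

These are the conditions of \cite[Section~2]{ST}, with one relaxation. There the second inequality in \eqref{eq:mono} is also stated for $I=\{1,\dots,j\}$, which would force $\psi_0$ to be bounded. We keep only its consequence $\psi_0\le C_\Psi\psi_1$.

Recall that a map is $C^k$ in the sense of Bastiani if its iterated directional derivatives $d^jf(u;v_1,\dots,v_j)$, $0\le j\le k$, exist and are jointly continuous.

\begin{definition}
A \emph{weighted manifold} $(M,\Psi)$ is a Hausdorff manifold $M$, modelled on locally convex spaces with Bastiani $C^1$ transition maps, together with weights $\psi_0$ on $\Omega_0:=M$ and $\psi_1$ on $\Omega_1:=TM$ such that $\psi_0(x)\le C_\Psi\psi_1(x,v)$.
\end{definition}

Every weighted domain of order one is a weighted manifold. Unless specified otherwise, $(M,\Psi)$ denotes either a weighted domain of order $k$, or a weighted manifold with $k=1$. We put $K_{j,R}:=\{\psi_j\le R\}$ and let $\pr:\Omega_j\to M$ be the projection to the base point. A statement holds \emph{over} $K\subseteq M$ if it holds on $\pr^{-1}(K)$.

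\subsection{Weighted spaces of differentiable maps}

As in \cite{ST}, a map is $C^k_{loc}$ if, in each chart, the derivatives $d^jf$, $0\le j\le k$, exist and are continuous on compact sets. Restriction to finite-dimensional affine subspaces shows that $df(u;\cdot)$ is linear. For a $C^1$ curve $c$, small $t\neq 0$ and $w(t):=(c(t)-c(0))/t$, we have
\[
f(c(t))-f(c(0))=t\int_0^1df\big(c(0)+stw(t);w(t)\big)\,ds,
\]
and the arguments of $df$ stay in a compact set. Hence $(f\circ c)'(0)=df(c(0);c'(0))$. In particular, $df$ is well defined on $TM$.

\begin{definition}
The space $\V^k_\Psi(M;Y)$ consists of all $C^k_{loc}$ maps $f:M\to Y$ with $d^jf=o(\psi_j)$ for $j=0,\dots,k$. It carries the norm
\[
\|f\|_\Psi:=\max_{j=0,\dots,k}\ \sup_{\Omega_j}\frac{\|d^jf\|_Y}{\psi_j}.
\]
On a weighted domain, $C^k_b(U;Y)$ consists of the Bastiani $C^k$ maps with $\|d^jf(u;v_1,\dots,v_j)\|_Y\le Cp(v_1)\cdots p(v_j)$ for $j=0,\dots,k$, some constant $C$ and some continuous seminorm $p$. Its closure in $\V^k_\Psi(U;Y)$ is $\B^k_\Psi(U;Y)$.
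\end{definition}

The space $\B^k_\Psi(U;Y)$ is the one studied in \cite{ST}. The following three lemmas are proved in Appendix~\ref{app:a}.

\begin{lemma}\label{lem:compact}
Let $\psi$ be a weight on $\Omega$. Let $\varphi$ be a map from $\Omega$ to a locally convex space that is continuous on compact sets and satisfies $q(\varphi)=o(\psi)$ for every continuous seminorm $q$. Then the sets $\{q(\varphi)\ge\eps\psi\}$, $\eps>0$, are compact, and the range of $\varphi/\psi$ lies in a compact set.
\end{lemma}

We say that $f_m\to f$ \emph{boundedly} in $\V^k_\Psi(M;Y)$ if all these maps belong to that space, $\sup_m\|f_m\|_\Psi<\infty$, and $d^jf_m\to d^jf$ uniformly on each $K_{j,R}$. The next lemma is a form of Mazur's lemma.

\begin{lemma}\label{lem:mazur}
Closed vector subspaces of $\V^k_\Psi(M;Y)$ are closed under bounded convergence.
\end{lemma}

\begin{lemma}\label{lem:comp}
Let $g=(g_1,\dots,g_n)$ with $g_i\in\V^k_\Psi(M)$, and let $F\in C^k_b(\R^n;Y)$.
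\begin{enumerate}
\item We have $F\circ g\in\V^k_\Psi(M;Y)$. If $g^{(m)}\to g$ in norm, then $F\circ g^{(m)}\to F\circ g$ boundedly.
\item We have $\theta_m\circ g_1\to g_1$ boundedly as $m\to\infty$.
\item The map $F\circ g$ lies in the closed span of the maps $y\cos(\nu\cdot g/m)$ and $y\sin(\nu\cdot g/m)$, where $y\in Y$, $\nu\in\mathbb{Z}^n$ and $m\in\mathbb{N}$.
\end{enumerate}
\end{lemma}

For a non-empty set $\A$ of real $C^k_{loc}$ functions, we define the \emph{cylindrical functions over $\A$} by
\[
\Cy(\A):=\{F(a_1,\dots,a_n):n\in\mathbb{N},\ a_i\in\A,\ F\in C_b^\infty(\R^n)\}.
\]
They are bounded, and any smooth function of finitely many of them is again in $\Cy(\A)$. For $\A\subseteq\V^k_\Psi(M)$, let $\Hc(\A)$ be the closure of $\Cy(\A)$ in $\V^k_\Psi(M)$. Lemmas~\ref{lem:mazur} and~\ref{lem:comp} give
\begin{equation}\label{eq:stable}
\A\subseteq\Hc(\A)=\Hc(\Hc(\A)),\qquad \Hc(\B^k_\Psi(U))=\B^k_\Psi(U).
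\end{equation}

\section{Weighted Nachbin theorems}\label{sec:nachbin}

We first show that suitable subalgebras have a closure of the form $\Hc(\A)$. The rest of the section identifies this space.

\subsection{Subalgebras of quasi-analytic growth}

For $a\in\V^k_\Psi(M)$ and $c\ge0$, we put
\[
m_c(a):=\max_{j\le k,\ \pi\in\mathscr{P}_j}\ \sup_{(u,v)\in\Omega_j}\frac{(1+|a(u)|)^c\prod_{I\in\pi}|d^{|I|}a(u;v_I)|}{\psi_j(u,v)},
\]
where the product is $1$ for $j=0$. The Fa\`a di Bruno formula gives
\begin{equation}\label{eq:ridge}
\|h\circ a\|_\Psi\le k!\,m_c(a)\,\|h\|_{k,c},\qquad h\in C^k(\R).
\end{equation}
By density of $C_c^\infty(\R)$, it follows that $h\circ a\in\Hc(\{a\})$ if $m_c(a)<\infty$ and $h\in\mathscr{B}^k_c(\R)$.

A vector space $\A\subseteq\V^k_\Psi(M)$ has \emph{quasi-analytic growth} if, for each $a\in\A$, all $m_n(a)$ are finite and $\sum_{n\ge1}m_n(a)^{-1/n}=\infty$. Conditions of this kind are classical in weighted approximation \cite{Na65}. The exponential condition (M5) of \cite{ST} gives $m_n(a)\le C\lambda^{-n}n!$ and is thus a special case. The next lemma is proved in Appendix~\ref{app:b}.

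\begin{lemma}\label{lem:poly}
If $\A$ has quasi-analytic growth, then the unital algebra generated by $\A$ is a dense subspace of $\Hc(\A)$.
\end{lemma}

\subsection{First order Nachbin theorem over weighted manifolds}

In this section, $(M,\Psi)$ is a weighted manifold and $\A\subseteq\V^1_\Psi(M)$. We define the extended pseudometric
\[
\dd_\A(x,y):=\sup\{g(x)-g(y):g\in\Cy(\A),\ |dg|\le\psi_1\text{ on }TM\}\in[0,\infty].
\]
For $\lambda>0$, the term \emph{$\lambda$-Lipschitz} always refers to $\dd_\A$. We begin with the smoothed lattice argument, which does not involve the weights.

\begin{lemma}\label{lem:lattice}
Let $K\subseteq M$ be compact and let $\varphi:K\to\R$ be continuous. Let $\mathcal{F}\subseteq\Cy(\A)$ approximate $\varphi$ arbitrarily well on each set $\{x,y\}\subseteq K$. Then, for every $\delta>0$, there is $g\in\Cy(\A)$ with $|g-\varphi|\le\delta$ on $K$ whose differential at each point of $M$ is a convex combination of differentials of members of $\mathcal{F}$ at that point.
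\end{lemma}
\begin{proof}
Choose $g_{x,y}\in\mathcal{F}$ with $|g_{x,y}-\varphi|<\delta/2$ at $x$ and $y$. For fixed $x$, compactness gives a minimum $g_x$ of finitely many $g_{x,y}$ with $g_x<\varphi+\delta/2$ on $K$. Since $g_x(x)>\varphi(x)-\delta/2$, a maximum of finitely many $g_x$ is within $\delta/2$ of $\varphi$ on $K$.

Now replace maxima and minima by the functions $\pm\beta^{-1}\log\sum_{i=1}^n e^{\pm\beta s_i}$. Each replacement causes an error of at most $\beta^{-1}\log n$. The partial derivatives of these functions are non-negative and sum to one. A large $\beta$ therefore gives the claim.
\end{proof}

We shall use three special cases.
\begin{enumerate}[label={\upshape(S\arabic*)}]
\item\label{S1} If the continuous function $\varphi$ is $\lambda$-Lipschitz on $K$, then we can achieve $|dg|\le\lambda\psi_1$ on $TM$. Indeed, the family of all $g\in\Cy(\A)$ with this bound is absolutely convex and invariant under adding constants. It thus approximates $\varphi$ on pairs, by the definition of $\dd_\A$.
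\item\label{S2} If $\A$ separates points, then $\mathcal{F}=\Cy(\A)$ is admissible for every continuous $\varphi$.
\item\label{S3} If $\A$ separates points and $K,B$ are disjoint compact sets, then some $\chi\in\Cy(\A)$ satisfies $0\le\chi\le1$, $\chi=0$ on $B$, and $\chi=1$, $d\chi=0$ over $K$. To see this, let $g$ approximate the indicator of $K$ on $K\cup B$ within $1/4$. Put $\chi:=\kappa\circ g$, where $\kappa:\R\to[0,1]$ is smooth, $\kappa=0$ on $(-\infty,1/4]$, $\kappa=1$ on $[3/4,\infty)$, and $|\kappa'|\le3$.
\end{enumerate}

For $f\in\V^1_\Psi(M)$, we consider a global and a local condition.
\begin{enumerate}
\item[(G)] The function $f$ is $\lambda$-Lipschitz on $M$ for some $\lambda>0$.
\item[(L)] For every compact $K\subseteq M$, $x\in K$ and $\eps>0$, there is $a\in\Cy(\A)$ such that $|d(f-a)|\le\eps\psi_1$ on $T_xM$ and $f-a$ is $\eps$-Lipschitz on a neighborhood of $x$ in $K$.
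\end{enumerate}
In (L) it is enough to find $a\in\lin\A$, since a truncation at a high level changes neither $a$ nor $da$ over $K$.

\begin{proposition}\label{prop:patch}
Let $\A$ separate points and let $f\in\V^1_\Psi(M)$ satisfy {\upshape(L)}. Then, for every compact $K\subseteq M$ and $\eps\in(0,1]$, there is $h\in\Cy(\A)$ with
\begin{equation}\label{eq:patch}
|h-f|\le\eps\quad\text{and}\quad|dh-df|\le\eps\psi_1\qquad\text{over }K.
\end{equation}
If $f$ is also $\lambda$-Lipschitz, then $h$ can be chosen with $|dh|\le(\lambda+\|f\|_\Psi+1)\psi_1$ on all of $TM$.
\end{proposition}
\begin{proof}
First, we construct a partition of unity. Put $\eps':=\eps/4$. For $x\in K$, take $a_x$ from (L) with $\eps'$ in place of $\eps$. Choose a relatively open neighborhood $N_x$ of $x$ in $K$ such that $f-a_x$ is $\eps'$-Lipschitz on $\overline{N_x}$. By Lemma~\ref{lem:compact}, the set
\[
B_x:=\pr\{|d(f-a_x)|\ge2\eps'\psi_1\}
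\]
is compact, and it does not contain $x$. By \ref{S3}, there is $\zeta_x\in\Cy(\A)$ with values in $[0,1]$ that equals $1$ near $x$ in $K$ and vanishes on $B_x\cup(K\setminus N_x)$. Choose $x_1,\dots,x_n$ such that the sets $\{\zeta_{x_i}=1\}$ cover $K$, and write $i$ for the index $x_i$. The functions $\chi_i:=\zeta_i\prod_{l<i}(1-\zeta_l)$ are non-negative and satisfy $\sum_i\chi_i\le1$, with equality on $K$.

Next, we choose the local approximations. Fix $\delta\in(0,\eps']$ with $4\delta\sum_i\|\chi_i\|_\Psi\le\eps'$. Applying \ref{S1} to $f-a_i$ on $\overline{N_i}$ and adding $a_i$, we obtain $g_i\in\Cy(\A)$ with $|g_i-f|\le\delta$ on $N_i$ and $|d(g_i-a_i)|\le\eps'\psi_1$ on $TM$. Since $\chi_i$ vanishes on $B_i$,
\begin{equation}\label{eq:local}
|dg_i-df|\le3\eps'\psi_1\qquad\text{over }\{x\in M:\chi_i(x)\ne0\}.
\end{equation}
By \ref{S2}, there is also $g_0\in\Cy(\A)$ with $|g_0-f|\le\delta$ on $K$. If $f$ is $\lambda$-Lipschitz, we use \ref{S1} instead and get $|dg_0|\le\lambda\psi_1$ in addition.

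Finally, we define
\[
h:=g_0+\sum_{i=1}^n\chi_i\,\theta_{2\delta}(g_i-g_0)\in\Cy(\A).
\]
With $s_i:=\chi_i\,\theta_{2\delta}'(g_i-g_0)\in[0,\chi_i]$, its differential is
\begin{equation}\label{eq:dh}
dh=\Big(1-\sum_is_i\Big)dg_0+\sum_is_i\,dg_i+\sum_i\theta_{2\delta}(g_i-g_0)\,d\chi_i.
\end{equation}
The last sum is bounded by $\eps'\psi_1$ on $TM$, because $|\theta_{2\delta}|\le4\delta$.

A point of $K$ with $\chi_i\ne0$ lies in $N_i$, so $|g_i-g_0|\le2\delta$ there. Hence $s_i=\chi_i$ and $h=\sum_i\chi_ig_i$ on $K$, and \eqref{eq:local} and \eqref{eq:dh} yield \eqref{eq:patch}. At an arbitrary point of $M$, the first two terms of \eqref{eq:dh} form a convex combination of $dg_0$ and of differentials $dg_i$ to which \eqref{eq:local} applies. This gives the global bound.
\end{proof}

\begin{theorem}[Closure of $\Cy(\A)$]\label{thm:closure}
Let $\A\subseteq\V^1_\Psi(M)$ separate points. Then $f\in\V^1_\Psi(M)$ belongs to $\Hc(\A)$ if and only if it satisfies {\upshape(G)} and {\upshape(L)}.
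\end{theorem}
\begin{proof}
Let $f\in\Hc(\A)$ satisfy $|df|\le\lambda\psi_1$. Then $f$ is a pointwise limit of functions $g_m\in\Cy(\A)$ with $|dg_m|\le(\lambda+1/m)\psi_1$, so it is $\lambda$-Lipschitz. This gives (G). The same observation, applied to $f-a$ with $a\in\Cy(\A)$ and $\|f-a\|_\Psi\le\eps$, gives (L).

Conversely, let $h_m$ be given by Proposition~\ref{prop:patch} for $K=K_{0,m}$ and $\eps=1/m$, with the global bound. Since $\pr K_{1,R}\subseteq K_{0,C_\Psi R}$, we have $\theta_r\circ h_m\to\theta_r\circ f$ boundedly for each fixed $r$. Thus $\theta_r\circ f\in\Hc(\A)$ by Lemma~\ref{lem:mazur}. Letting $r\to\infty$ and using Lemma~\ref{lem:comp}(ii), we obtain $f\in\Hc(\A)$.
\end{proof}

The target space $\B$ in the following theorem can be $\V^1_\Psi(M)$ or, by \eqref{eq:stable}, the space $\B^1_\Psi(U)$ over a weighted domain.

\begin{theorem}[Nachbin, first order]\label{thm:nachbin}
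Let $(M,\Psi)$ be a weighted manifold. Let $\B\subseteq\V^1_\Psi(M)$ separate points and satisfy $\Hc(\B)=\B$, and let $\A\subseteq\B$. Then $\Hc(\A)=\B$ if and only if the following two conditions hold.
\begin{enumerate}[label={\upshape(N\arabic*)}]
\item\label{N1} For all $x\in M$, $f\in\B$ and $\eps>0$, some $a\in\lin\A$ satisfies $|d(f-a)|\le\eps\psi_1$ on $T_xM$.
\item\label{N2} There is $C>0$ with $\min(1,\dd_\B(x,y))\le C\,\dd_\A(x,y)$ for all $x,y\in M$.
\end{enumerate}
In particular, if $\A$ is a vector space of quasi-analytic growth, then the unital algebra generated by $\A$ is dense in $\B$ if and only if \ref{N1} and \ref{N2} hold.
\end{theorem}
\begin{proof}
Suppose that $\Hc(\A)=\B$. At a fixed point, the differential of a function in $\Cy(\A)$ is that of an element of $\lin\A$. This gives \ref{N1}. The first observation in the proof of Theorem~\ref{thm:closure} gives $\dd_\B\le\dd_\A$, and hence \ref{N2}.

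Conversely, assume \ref{N1} and \ref{N2}. Since $\dd_\B(x,y)>0$ for $x\ne y$, the set $\A$ separates points. Moreover, \ref{N2} shows that
\begin{equation}\label{eq:transfer}
g\in\Cy(\B),\quad|g|\le\lambda/2,\quad|dg|\le\lambda\psi_1\qquad\Longrightarrow\qquad g\text{ is }C\lambda\text{-Lipschitz}.
\end{equation}
Thus every $f\in\Cy(\B)$ satisfies (G).

To verify (L) for such $f$, fix a compact set $K$, a point $x\in K$ and $\eps>0$. By \ref{N1}, truncation and addition of a constant, there is $a\in\Cy(\A)$ such that $e:=f-a$ satisfies $e(x)=0$ and $|de|\le\eps\psi_1$ on $T_xM$. The set $B:=\pr\{|de|\ge2\eps\psi_1\}$ is compact and does not contain $x$. By \ref{S3}, choose $\chi\in\Cy(\A)$ with values in $[0,1]$ that vanishes on $B$ and equals $1$ near $x$ in $K$. Then $g:=\chi\,\theta_\delta(e)\in\Cy(\B)$ satisfies
\[
|g|\le2\delta,\qquad|dg|\le(2\eps+2\delta\|\chi\|_\Psi)\psi_1.
\]
For small $\delta$, \eqref{eq:transfer} applies with $\lambda=3\eps$. Since $g=e$ near $x$ in $K$, the function $e$ is $3C\eps$-Lipschitz there. As $\eps$ was arbitrary, (L) holds.

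Theorem~\ref{thm:closure} now gives $\Cy(\B)\subseteq\Hc(\A)$, whence $\B=\Hc(\B)=\Hc(\A)$. The last assertion follows from Lemma~\ref{lem:poly}.
\end{proof}

We relate \ref{N1} to Nachbin's condition by standard duality theory (see \cite[Chapter~IV]{SW}).

\begin{lemma}\label{lem:mackey}
Let $L$ be a compact absolutely convex subset of a locally convex space $X$. Let $X'$ be the space of linear forms on $X$ that are continuous on $L$, and let $\mathcal{E}\subseteq X'$ be a point separating vector subspace. Then each element of $X'$ is a uniform limit on $L$ of elements of $\mathcal{E}$, and
\[
\|v\|_L=\sup\{e(v):e\in\mathcal{E},\ |e|\le1\text{ on }L\},\qquad v\in X.
\]
\end{lemma}
\begin{proof}
The set $L$ is $\sigma(X,X')$-compact, so convergence in the Mackey topology $\tau(X',X)$ implies uniform convergence on $L$. By the Mackey--Arens theorem, the dual of $X'$ for this topology is $X$. Hence $\mathcal{E}$ is dense. Since $L$ is $\sigma(X,\mathcal{E})$-closed, the formula follows from the bipolar theorem.
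\end{proof}

\begin{remark}\label{rem:N1}
Suppose that each set $\{v/\psi_1(x,v):v\in T_xM\}$ lies in a compact absolutely convex subset of $T_xM$. By Lemma~\ref{lem:mackey}, \ref{N1} then follows from Nachbin's condition that no non-zero tangent vector is annihilated by all $da$, $a\in\A$. Condition \ref{N2} cannot be weakened to mere separation of points, see Proposition~\ref{prop:hilbert}.
\end{remark}

\subsection{Linear generators}

A \emph{split submanifold} of a locally convex space $X$ is a $C^1$ submanifold $M\subseteq X$ modelled on complemented subspaces. Open sets are included. We use only the following property: each $x\in M$ has an open neighborhood $N$ in $X$ and a Bastiani $C^1$ map $r:N\to M$ that fixes $N\cap M$ pointwise.

\begin{definition}\label{def:complete}
A weighted split submanifold $(M,\Psi)$ of $X$ is \emph{complete} if there are a compact absolutely convex set $L\subseteq X$, compact sets $K_n\subseteq M$ containing $K_{0,n}$, and constants $C,t_n>0$ such that
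\begin{enumerate}
\item $\|v\|_L\le\psi_1(x,v)$ on $TM$, and
\item for every $n$, the set $M\cap(K_n+t_nL)$ is compact, and $\|v\|_L\le Ct_n\psi_1(x,v)$ over $M\setminus K_n$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:complete}
(a) If $M$ is closed in $X$, then (i) implies (ii) with $t_n=1$. An example is the sphere $\{x\in H^1(0,1):\|x\|_{L^2}=1\}$ with the $L^2$-topology, $\psi_0=\exp\|x\|_{H^1}$ and $\psi_1=\exp(\|x\|_{H^1}+\|v\|_{H^1})$.

(b) The weighted domains of \cite[Lemma~2.3]{ST} have the following form. The space $X$ carries an additional norm whose closed unit ball $B$ is compact for the topology of $X$, and
\[
\psi_0=\eta(w(u)),\qquad\psi_1=\eta(w(u)+\|v\|),\qquad w(u):=\|u\|+\operatorname{dist}(u,X\setminus U)^{-1},
\]
with $\eta$ strictly increasing. If $\eta(r)\ge c(1+r)^2$ for some $c>0$, then such a domain is complete, whatever the shape of $U$. Indeed, take $r_n\ge1$ with $\eta(r_n)\ge n$, and put $L:=B/c$, $K_n:=\{w\le r_n\}$ and $t_n:=c/(2r_n)$. Then $K_n+t_nL\subseteq U$, and $\psi_1\ge4r_n\|v\|_L$ over $U\setminus K_n$.
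\end{example}

\begin{theorem}[Linear generators]\label{thm:linear}
Let $X$ be any locally convex space.
\begin{enumerate}
\item Let $(U,\Psi)$ be a convex weighted domain of order one in $X$, with $X^*\subseteq\V^1_\Psi(U)$. Then $\Hc(X^*)=\B^1_\Psi(U)$.
\item Let $(M,\Psi)$ be a complete weighted split submanifold of $X$. Let $\A\subseteq X^*$ be a vector subspace that separates the points of $X$ and whose restrictions to $M$ lie in $\V^1_\Psi(M)$. Then $\Hc(\A)=\V^1_\Psi(M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By truncation, a generator $\ell$ with $|d\ell|\le\lambda\psi_1$ is $\lambda$-Lipschitz.

For (i), we have $\Cy(X^*)\subseteq C^1_b(U)$. By Theorem~\ref{thm:closure}, it remains to check (G) and (L) for $f\in C^1_b(U)$. Put $\ell_w:=df(w;\cdot)\in X^*$. By the mean value theorem, for $y,z\in U$ there is $w\in[y,z]$ with
\[
f(y)-f(z)=\ell_w(y)-\ell_w(z).
\]
We have $|\ell_w(v)|\le Cp(v)\le\lambda\psi_1(u,v)$ for all $u,v$, with $\lambda$ independent of $w$. Hence (G) holds. Next, by \eqref{eq:growth} and Lemma~\ref{lem:compact}, the vectors $v/\psi_1(u,v)$ lie in a compact set $S$. Given $x\in U$ and $\eps>0$, the joint continuity of $df$ yields a convex neighborhood $N\subseteq U$ of $x$ such that $|\ell_w-\ell_x|\le\eps$ on $S$ for all $w\in N$. These forms $\ell_w-\ell_x$ are therefore $\eps$-Lipschitz. By the displayed identity, $f-\ell_x$ is $\eps$-Lipschitz on $N$. This is (L) with $a=\ell_x$.

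For (ii), we first show that every $f\in\V^1_\Psi(M)$ satisfies (L). Lemma~\ref{lem:mackey} and Definition~\ref{def:complete}(i) give $\dd_\A(y,z)\ge\|y-z\|_L$. Fix a compact set $K$, a point $x\in K$, $\eps>0$, and a local retraction $r:N\to M$ at $x$. The forms $\ell_w(v):=d(f\circ r)(w;v)$ are jointly continuous on compact subsets of $N\times X$, and $\ell_x=df$ on $T_xM$. By Lemma~\ref{lem:mackey}, choose $a\in\A$ with $|\ell_x-a|\le\eps/2$ on $L$. Then $|d(f-a)|\le\eps\psi_1$ on $T_xM$.

Let $N'\subseteq N$ be a closed convex neighborhood of $x$. The union $D$ of all segments with endpoints in $K\cap N'$ is compact. By continuity on $D\times L$, there is a convex neighborhood $N''\subseteq N'$ of $x$ such that $|\ell_w-a|\le\eps$ on $L$ for $w\in D\cap N''$. For $y,z\in K\cap N''$, the mean value theorem for $f\circ r-a$ gives
\[
|(f-a)(y)-(f-a)(z)|\le\eps\|y-z\|_L\le\eps\,\dd_\A(y,z).
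\]
This proves (L).

Now we cut off. By Lemmas~\ref{lem:mazur} and~\ref{lem:comp}(ii), we may assume that $|f|\le b$ for a constant $b$. Apply Proposition~\ref{prop:patch} to the compact set $K_n':=M\cap(K_n+t_nL)$ with $\eps=1/n$, and compose the result with $\theta_{b+1}$. We obtain $h_n\in\Cy(\A)$ that satisfies \eqref{eq:patch} over $K_n'$ and $|h_n|\le2b+2$ on $M$. The set
\[
B_n:=\pr\{|dh_n-df|\ge2\psi_1\}
\]
is compact and disjoint from $K_n'$. So $\|y-z\|_L>t_n$ for $y\in K_n$ and $z\in B_n$. By Lemma~\ref{lem:mackey}, for each such pair some $a\in\A$ satisfies $a(y)-a(z)=1$ and $|a|\le1/t_n$ on $L$.

We can therefore carry out \ref{S3} for $K_n$ and $B_n$ with the family
\[
\mathcal{F}=\{g\in\Cy(\A):|dg(x;v)|\le\|v\|_L/t_n\text{ on }TM\}.
\]
The resulting $\chi_n$ satisfies $|d\chi_n|\le3\|v\|_L/t_n$, and $d\chi_n=0$ over $K_n$. Definition~\ref{def:complete}(ii) then gives $|d\chi_n|\le3C\psi_1$ on $TM$. Since $\chi_n$ vanishes on $B_n$,
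\[
|d(\chi_nh_n)|\le\big(\|f\|_\Psi+2+6C(b+1)\big)\psi_1.
\]
Over $K_n$, the function $\chi_nh_n$ and its differential agree with those of $h_n$. Thus $\chi_nh_n\to f$ boundedly, and Lemma~\ref{lem:mazur} gives $f\in\Hc(\A)$.
\end{proof}

\begin{remark}
On a complete weighted domain, part (ii) with $\A=X^*\subseteq\V^1_\Psi(U)$ gives $\B^1_\Psi(U)=\V^1_\Psi(U)$. In \cite[Proposition~2.10(ii)]{ST}, the corresponding membership criterion requires the AP and a tail estimate that is uniform over the approximating operators.

The exponent $2$ in Example~\ref{ex:complete}(b) is optimal. Let $U=\R\setminus\{0\}$ and $\eta(r)=(1+r)^\beta$ with $1<\beta<2$. Taking $v=1/u$, we see that $|dg|\le\psi_1$ forces $|g'(u)|\le4^\beta|u|^{1-\beta}$ for $0<|u|\le1$. Hence $\dd_{X^*}(-u,u)\to0$ as $u\to0$, and the sign function violates (G).
\end{remark}

The same method applies on compact sets, without weights. The next statement is known under approximation hypotheses on $X$ or $X^*$ \cite{Le,PG,AP}. A \emph{polynomial of finite type} is a polynomial in finitely many elements of $X^*$.

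\begin{corollary}
Let $U$ be an open subset of any normed space $X$, and let $f:U\to\R$ be continuously Fr\'echet differentiable. Then, for every compact $K\subseteq U$ and $\eps>0$, there is a polynomial $g$ of finite type with $|f-g|+\|Df-Dg\|_{X^*}\le\eps$ on $K$.
\end{corollary}
\begin{proof}
Every point of $K$ is the center of a closed ball in $U$ on which $Df$ oscillates by at most $\eps/2$. As in Proposition~\ref{prop:patch}, we find finitely many such balls $N_i$ and non-negative $\chi_i\in\Cy(X^*)$ with $\chi_i=0$ on $K\setminus N_i$ and $\sum_i\chi_i\le1$, with equality on $K$.

By the mean value theorem, the affine functions with slope in $Df(N_i)$ interpolate $f$ on every pair in $N_i$. Truncate them outside their range on $K$ and apply Lemma~\ref{lem:lattice}. For any $\delta>0$, this gives $g_i\in\Cy(X^*)$ with $|g_i-f|\le\delta$ and $\|Dg_i-Df\|\le\eps/2$ on $K\cap N_i$.

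Put $h:=\sum_i\chi_ig_i$. Derivatives vanish at extrema, so $D\chi_i=0$ on $K\setminus N_i$ and $\sum_iD\chi_i=0$ on $K$. Therefore, on $K$,
\[
|h-f|\le\delta,\qquad Dh-Df=\sum_i\chi_i(Dg_i-Df)+\sum_i(g_i-f)D\chi_i,
\]
and the last expression has norm at most $\eps/2+\delta\sum_i\sup\|D\chi_i\|$. Choose $\delta$ small, write $h=F(\ell_1,\dots,\ell_n)$, and approximate $F$ in $C^1$ on a large cube by a polynomial.
\end{proof}

\subsection{Higher order Nachbin theorem over weighted domains}

Following \cite{ST}, we say that $U\subseteq X$ \emph{has the AP} if $X$ has the AP with a net $(T_\gamma)$ satisfying $T_\gamma(U)\subseteq U$. No bound on the net is assumed. The set $W_\gamma:=T_\gamma(U)$ is open in the finite-dimensional space $T_\gamma(X)$.

\begin{theorem}[Nachbin on $\B^k_\Psi(U;Y)$]\label{thm:higher}
Let $(U,\Psi)$ be a weighted domain of order $k$ such that $U$ has the AP. Let $Y$ be any Banach space and let $\A\subseteq\B^k_\Psi(U)$. Assume that one of the following holds for each $\gamma$.
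\begin{enumerate}[label={\upshape(\alph*)}]
\item The set $W_\gamma$ is convex, and $\ell\circ T_\gamma\in\Hc(\A)$ for all linear forms $\ell$ on $T_\gamma(X)$.
\item There is a $C^k$ embedding $\eta:W_\gamma\to\R^d$ with $\eta_i\circ T_\gamma\in\Hc(\A)$ for all $i$. Moreover, there are $\chi_n\in C^k_c(W_\gamma)$ with $0\le\chi_n\le1$ and $\sup_n\|\chi_n\circ T_\gamma\|_\Psi<\infty$, such that on each compact subset of $W_\gamma$ we have $\chi_n=1$ for large $n$.
\end{enumerate}
Then $\Hc(\A)\otimes Y$ is dense in $\B^k_\Psi(U;Y)$.
\end{theorem}
\begin{proof}
Let $\mathcal{K}$ be the closure of $\Hc(\A)\otimes Y$. By \eqref{eq:stable} and Lemma~\ref{lem:comp}(iii), we have $\mathcal{K}\subseteq\B^k_\Psi(U;Y)$ and
\begin{equation}\label{eq:vector}
H(g_1,\dots,g_d)\in\mathcal{K}\qquad\text{for }H\in C^k_b(\R^d;Y),\ g_i\in\Hc(\A).
\end{equation}
Fix $f\in C^k_b(U;Y)$, with associated seminorm $p$. We have to show that $f\in\mathcal{K}$.

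First, we observe that the weights provide the bound for which \cite{ST} uses the BAP. The vectors $v/\psi_1(u,v)$ lie in a compact set, on which $T_\gamma$ converges uniformly to the identity. Hence $p(T_\gamma v)\le C_1\psi_1(u,v)$ for all $u,v$ and all large $\gamma$, with $C_1$ independent of $\gamma$. For $j\ge1$, \eqref{eq:mono} gives
\[
\|d^j(f\circ T_\gamma)(u;v_1,\dots,v_j)\|_Y\le C_2\prod_{i=1}^j\psi_1(u,v_i)\le C_3\psi_j(u,v_1,\dots,v_j).
\]
The maps $f\circ T_\gamma$ themselves are uniformly bounded. Since $d^jf$ is continuous on $U\times X^j$, we also have $d^j(f\circ T_\gamma)\to d^jf$ uniformly on compact sets. So $f\circ T_{\gamma_m}\to f$ boundedly for a suitable sequence $(\gamma_m)$. By Lemma~\ref{lem:mazur}, it suffices to fix $T=T_\gamma$ and $W=W_\gamma$ and to show that $F\circ T\in\mathcal{K}$, where $F:=f|_W\in C^k_b(W;Y)$.

In case (a), fix $w_0\in W$ and $\zeta\in C_c^\infty(T(X))$ with $\zeta=1$ near $0$. The map
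\[
F_n(w):=\zeta(w/n)\,F\Big(w_0+\frac{n}{n+1}(w-w_0)\Big)
\]
is $C^k$ on a neighborhood of $\overline W$ and vanishes outside a bounded set. It therefore agrees on $W$ with an element of $C^k_c(T(X);Y)$, and \eqref{eq:vector} gives $F_n\circ T\in\mathcal{K}$. The $F_n$ are bounded in $C^k_b(W;Y)$ and converge to $F$, with their derivatives, uniformly on compact subsets of $W$. By \eqref{eq:growth}, $F_n\circ T\to F\circ T$ boundedly.

In case (b), put $F_n:=\chi_nF$. Local left inverses of the embedding $\eta$, glued by a finite partition of unity around $\eta(\supp\chi_n)$, give $H_n\in C^k_c(\R^d;Y)$ with $F_n=H_n\circ\eta$. Hence $F_n\circ T\in\mathcal{K}$ by \eqref{eq:vector}. The norms $\|F_n\circ T\|_\Psi$ are bounded by the Leibniz rule: we use \eqref{eq:mono} for the mixed terms, and the boundedness of $\chi_n$ and $F$ for the other two. Moreover, $F_n=F$ near any given compact subset of $W$ for large $n$. So again $F_n\circ T\to F\circ T$ boundedly.

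In both cases, Lemma~\ref{lem:mazur} completes the proof.
\end{proof}

\section{Weighted universal approximation by functional input neural networks}\label{sec:uat}

\subsection{Functional input neural networks}

Let $\mathcal{L}\subseteq Y$ be a dense vector subspace. The FNNs of \cite{CST,ST}, with hidden layer maps $\A$ and activation function $\rho$, form the space
\[
\NN^{\A,\rho,\mathcal{L}}_{M,Y}:=\lin\{x\mapsto y\,\rho(a(x)+b):a\in\A,\ b\in\R,\ y\in\mathcal{L}\}.
\]

\begin{definition}
A pair $(\A,\rho)$ with $\A\subseteq\V^k_\Psi(M)$ is \emph{admissible} if, for some $c>0$, we have $\rho\in\mathscr{B}^k_c(\R)$ and $m_c(a)<\infty$ for all $a\in\A$, and if one of the following holds.
\begin{enumerate}
\item The set $\A$ is a vector space and $\rho$ is not a polynomial.
\item The set $\A$ is an additive group and $0$ is an interior point of $\supp\widehat\rho$, where $\widehat\rho$ is the distributional Fourier transform.
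\end{enumerate}
\end{definition}

The growth and activation conditions are those of \cite[Theorem~4.13 and Remark~4.14]{ST}. The next lemma is the Tauberian argument of \cite{CST,NS,ST}. We include a proof in Appendix~\ref{app:c}.

\begin{lemma}\label{lem:nn}
If $(\A,\rho)$ is admissible, then $\NN^{\A,\rho,\mathcal{L}}_{M,Y}$ is a dense subspace of $\Hc(\A)\otimes Y$.
\end{lemma}

\subsection{Weighted UAT}

We can now state the main result.

\begin{theorem}[Universal approximation]\label{thm:uat}
Let $(\A,\rho)$ be admissible.
\begin{enumerate}
\item Let $k=1$ and let $Y$ have the AP. Let $\B(Y)$ denote either $\V^1_\Psi(M;Y)$ over a weighted manifold or $\B^1_\Psi(M;Y)$ over a weighted domain. The model spaces are arbitrary. Assume that $\A\subseteq\B:=\B(\R)$ separates points. Then $\NN^{\A,\rho,\mathcal{L}}_{M,Y}$ is dense in $\B(Y)$ if and only if \ref{N1} and \ref{N2} hold.
\item Let $k=1$, let $Y$ have the AP, and let $X$ be any locally convex space. On a convex weighted domain $U\subseteq X$, the FNNs with $\A=X^*$ are dense in $\B^1_\Psi(U;Y)$. On a complete weighted split submanifold $M\subseteq X$, the FNNs are dense in $\V^1_\Psi(M;Y)$ whenever $\A$ is a vector subspace of $X^*$ that separates the points of $X$.
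\item Let $k\in\mathbb{N}$ and let $Y$ be any Banach space. If the weighted domain $U$ has the AP and $\A$ is as in Theorem~\ref{thm:higher}, then $\NN^{\A,\rho,\mathcal{L}}_{U,Y}$ is dense in $\B^k_\Psi(U;Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), let $f\in\B(Y)$. By Lemma~\ref{lem:compact}, the ranges of $f/\psi_0$ and $df/\psi_1$ lie in a compact subset of $Y$. If a finite rank operator $Q$ is within $\eps$ of the identity on this set, then $\|f-Q\circ f\|_\Psi\le\eps$ and $Q\circ f\in\B\otimes Y$. Thus $\B\otimes Y$ is dense in $\B(Y)$. By Lemma~\ref{lem:nn}, the FNNs are dense if $\Hc(\A)=\B$.

Conversely, suppose that the FNNs are dense. Take $y\in Y$ and $y^*\in Y^*$ with $y^*(y)=1$. For $f\in\B$, we approximate $f(\cdot)y$ by FNNs and apply $y^*$, which gives $f\in\Hc(\A)$. Now (i) follows from Theorem~\ref{thm:nachbin}.

Part (ii) follows in the same way from Theorem~\ref{thm:linear}. Part (iii) follows from Theorem~\ref{thm:higher} and Lemma~\ref{lem:nn}.
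\end{proof}

\begin{remark}
We compare part (iii) with \cite[Theorem~4.13]{ST}.
\begin{enumerate}
\item Condition (A4') of \cite{ST} supplies the embedding, with components in $\A|_{W_\gamma}$, and the cutoff functions of Theorem~\ref{thm:higher}(b). It is further assumed there that the maps $\rho(a\circ T_\gamma+b)$ lie in the closure of the FNNs. The proof in \cite{ST} uses the growth conditions for $a\circ T_\gamma$ as well as for $a$. Under these conditions, Lemma~\ref{lem:nn} for $\A\circ T_\gamma$ and \eqref{eq:stable} give $a\circ T_\gamma\in\Hc(\A)$. So case (b) is the setting of \cite{ST}, with the BAP of the input weakened to the AP and the BAP of the output removed.
\item As in \cite{ST}, part (iii) can be applied in each chart of a manifold. For $k\ge2$ we do not claim simultaneous approximation in several charts.
\item In \cite{ST}, the set $\A$ is only required to be closed under addition. Differences cannot be omitted in general. Take $\A=\mathbb{N}_0^2$ on $\R^2$ with polynomially growing weights. Let $\sigma\ne0$ be a real Schwartz function with $\supp\widehat\sigma\subseteq\{\xi_1\xi_2<0\}$. For $a\in\A$, the image of $\sigma(u)\,du$ under $u\mapsto a\cdot u$ has Fourier transform $t\mapsto\widehat\sigma(ta)=0$. Hence the non-zero continuous functional $f\mapsto\int f\sigma$ annihilates all FNNs.
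\end{enumerate}
\end{remark}

\section{Sharpness of the assumptions}\label{sec:sharp}

\subsection{The approximation property}

Banach spaces without the AP exist by \cite{En}. Each of them shows that Theorem~\ref{thm:uat}(ii) is optimal, both in the output space and in the order of differentiation. The obstruction in part (i) below is the familiar one from the unweighted theory (see, e.g., \cite{OP}).

\begin{proposition}
Let $E$ be a Banach space without the AP. In each of the cases
\begin{enumerate}
\item $k\ge1$ and $Y=E$,
\item $k\ge2$ and $Y=\R$,
\end{enumerate}
there is a convex weighted domain $(U,\Psi)$ of order $k$ in a normed space $X$, with $X^*\subseteq C^k_b(U)$, such that $\Hc(X^*)\otimes Y$ is not dense in $\B^k_\Psi(U;Y)$.
\end{proposition}
\begin{proof}
By Grothendieck's criterion \cite[Theorem~1.e.4]{LT} and a rescaling, there are a summable real sequence $(\lambda_n)$ and null sequences $(x_n)\subseteq E$ and $(x_n^*)\subseteq E^*$ with
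\[
\sum_n\lambda_nx_n^*(x_n)=1,\qquad\sum_n\lambda_nx_n^*(x)\,x_n=0\quad\text{for all }x\in E.
\]
It follows that $\sum_n\lambda_n\ell(x_n)x_n^*=0$ for all $\ell\in E^*$, and thus
\begin{equation}\label{eq:trace}
\sum_n\lambda_n\,\ell(x_n)\,\ell'(x_n^*)=0\qquad\text{for all }\ell\in E^*,\ \ell'\in E^{**}.
\end{equation}
Given a Banach space $Z$ and a null sequence in $Z$, let $L$ be its closed absolutely convex hull, which is compact. Let $X:=\lin L$ carry the norm of $Z$, and let $U$ be its open unit ball. Define
\[
\psi_j(u,v_1,\dots,v_j):=\exp\Big(\max(j,1)\Big(\|u\|_L+\frac1{1-\|u\|_Z}\Big)+\sum_{i=1}^j\|v_i\|_L\Big).
\]
The norm $\|\cdot\|_L$ has compact closed balls and dominates a multiple of $\|\cdot\|_Z$. Hence $(U,\Psi)$ is a weighted domain. The elements of $X^*$ lie in $C^k_b(U)$ and extend to elements of $Z^*$.

For (i), take $Z=E$ and the sequence $(x_n)$. The functional
\[
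\Lambda f:=\sum_n\lambda_nx_n^*\big(df(0;x_n)\big)
\]
is continuous on $\B^k_\Psi(U;E)$. It vanishes on $\Cy(X^*)\otimes E$ by \eqref{eq:trace}. It takes the value $1$ at the inclusion $U\to E$, which belongs to $C^k_b(U;E)$.

For (ii), take $Z=E\oplus E^*$ and the null sequence formed by all $(x_n,0)$ and $(0,x_n^*)$. The functional
\[
\Lambda f:=\sum_n\lambda_n\,d^2f\big(0;(x_n,0),(0,x_n^*)\big)
\]
is continuous on $\B^k_\Psi(U)$. The Hessian of a function in $\Cy(X^*)$ is a finite sum of products of two continuous linear forms. So $\Lambda$ vanishes on $\Cy(X^*)$ by \eqref{eq:trace}. It takes the value $1$ at $f(x,x^*):=x^*(x)$, which belongs to $C^k_b(U)$.
\end{proof}

\subsection{Nachbin's conditions on Hilbert space}

Finally, we show that \ref{N2} is needed even when the input space has the BAP and the domain has no boundary. Let $H:=L^2(0,1)\times\R$, and let $X:=BV(0,1)\times\R$ carry the topology of $H$. By Helly's theorem, the closed unit ball $L$ of the norm $\|x\|_{BV}+|s|$ is compact in $X$. With
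\[
\psi_0(u):=\exp(\|u\|_L^2),\qquad\psi_1(u,v):=\exp(\|u\|_L^2+\|v\|_L),
\]
we obtain a complete weighted domain $(X,\Psi)$. By Theorem~\ref{thm:linear}, $\B^1_\Psi(X)=\V^1_\Psi(X)$. This space contains the restrictions of all continuous polynomials on $H$.

\begin{proposition}\label{prop:hilbert}
There is a unital algebra $\mathcal{G}$ of continuous polynomials on $H$ that separates points and annihilates no non-zero tangent vector, but satisfies $\Hc(\mathcal{G})\ne\B^1_\Psi(X)$. Moreover, $\mathcal{G}$ is not dense in $C^1(H)$ for the compact-open topology of order one.
\end{proposition}
\begin{proof}
Let $\mathcal{G}$ be the unital algebra generated by the following functions of $(x,s)\in H$:
\[
s^3,\qquad s+\|x\|_2^2,\qquad a_P(x,s):=\int_0^1P'(r)x(r)\,dr-P(\|x\|_2^2),
\]
where $P$ runs through the polynomials with $P(0)=0$. Their values determine $s$, then $\|x\|_2$, and then all moments of $x$. So $\mathcal{G}$ separates points.

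Suppose that all their derivatives at $(x,s)$ vanish in the direction $(v,\sigma)$. Then the compactly supported measure $v(r)\,dr-2\langle x,v\rangle\delta_{\|x\|_2^2}$ has vanishing moments and is therefore zero. Its two parts are mutually singular, so $v=0$. The second generator then gives $\sigma=0$.

Now consider the continuous curve $\gamma(t):=(\mathbf{1}_{(0,t)},0)$, $t\in[0,1]$, and the direction $e:=(0,1)$. Each generator $g$ satisfies
\begin{equation}\label{eq:fake}
\frac{d}{dt}\,g(\gamma(t))=dg(\gamma(t);e).
\end{equation}
Indeed, both sides equal $1$ for the second generator and $0$ for the others. By the chain rule in $\R^n$, \eqref{eq:fake} holds for all $g\in\mathcal{G}\cup\Cy(\mathcal{G})$. These functions are thus annihilated by
\[
\Lambda g:=g(\gamma(1))-g(\gamma(0))-\int_0^1dg(\gamma(t);e)\,dt.
\]
Since $\gamma$ stays in a multiple of $L$, the functional $\Lambda$ is continuous in both topologies. However, $\Lambda(\sin s)=-1$.
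\end{proof}

By Remark~\ref{rem:N1}, this algebra satisfies \ref{N1}. By Theorem~\ref{thm:nachbin}, it must violate \ref{N2}.

\appendix

\section{Proofs for Section~\ref{sec:spaces}}\label{app:a}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
The set $\{q(\varphi)\ge\eps\psi\}$ lies in a sublevel set of $\psi$, on which $q(\varphi)-\eps\psi$ is upper semicontinuous. It is therefore compact.

Next, let $S:=\{t\varphi(\omega):\omega\in\Omega,\ 0\le t\le1/\psi(\omega)\}$. The function $1/\psi$ is bounded and upper semicontinuous. Hence the pairs $(\omega,t)$ with $\psi(\omega)\le R$ and $0\le t\le1/\psi(\omega)$ form a compact set, whose image $S_R\subseteq S$ is compact. Every neighborhood of $0\in S$ contains $S\setminus S_R$ for large $R$. So every open cover of $S$ has a finite subcover.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mazur}]
Let $f_m\to f$ boundedly, put $e_m:=f_m-f$ and $C:=\sup_m\|e_m\|_\Psi$, and fix $\eps>0$. Start with $R_1:=1$. Given $R_i$, choose $m_i$ such that $\|d^je_{m_i}\|\le\eps\psi_j$ on $K_{j,R_i}$ for all $j$. Then choose $R_{i+1}>R_i$ such that the same inequality holds outside $K_{j,R_{i+1}}$. At each point of $\Omega_j$, the inequality fails for at most one $i$. Hence
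\[
\Big\|\frac1n\sum_{i=1}^nf_{m_i}-f\Big\|_\Psi\le\eps+\frac Cn.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
For $j\ge1$, the Fa\`a di Bruno formula writes $d^j(F\circ g)$ as a finite sum of terms
\begin{equation}\label{eq:faa}
(\partial^\alpha F)(g(u))\prod_{I\in\pi}d^{|I|}g_{i(I)}(u;v_I),\qquad\pi\in\mathscr{P}_j,\quad|\alpha|=|\pi|.
\end{equation}
By \eqref{eq:mono}, we have $\prod_{I\in\pi}\psi_{|I|}(u,v_I)\le C_\Psi^k\psi_j(u,v)$. This gives
\[
\|F\circ g\|_\Psi\le C\|F\|_{C^k_b}\big(1+\max_i\|g_i\|_\Psi\big)^k,
\]
with $C$ depending only on $n$, $k$ and $\Psi$. Since weights are bounded away from zero, it also shows that $\psi_{|I|}(u,v_I)$ and $\psi_0(u)$ are bounded on $K_{j,R}$.

Given $\eps>0$, choose $R$ with $|d^lg_i|\le\eps\psi_l$ outside $K_{l,R}$ for all $i,l$. If some $(u,v_I)$ lies outside $K_{|I|,R}$, then \eqref{eq:faa} is at most $C'\eps\psi_j$ in norm, with $C'$ independent of $\eps$. Otherwise it is bounded by a constant depending on $R$. Hence $d^j(F\circ g)=o(\psi_j)$. This also holds for $j=0$, because $F$ is bounded.

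The same estimates show that $F_m\circ g^{(m)}\to F\circ g$ boundedly whenever $g^{(m)}\to g$ in norm, $(F_m)$ is bounded in $C^k_b$, and $F_m\to F$ in $C^k$ on compact sets. This proves (i). Part (ii) follows likewise, since $|\theta_m(s)|\le|s|$ and the derivatives of $\theta_m$ of orders $1,\dots,k$ are bounded uniformly in $m\ge1$.

For (iii), take $\zeta\in C_c^\infty((-1,1)^n)$ with $\zeta=1$ near $0$. Extend $\zeta(\cdot/m)F$ periodically, with period $2\pi m$ in each variable. Fej\'er means of continuous periodic Banach-valued functions converge uniformly, and they commute with differentiation. So some Fej\'er mean $F_m$ is within $1/m$ of this extension in $C^k_b$. By the preceding paragraph, $F_m\circ g\to F\circ g$ boundedly, and Lemma~\ref{lem:mazur} applies.
\end{proof}

\section{Proof for Section~\ref{sec:nachbin}}\label{app:b}

We use the Denjoy--Carleman theorem \cite[Theorem~1.3.8]{Hoe} in the following form. Let $(m_n)$ be positive and logarithmically convex with $\sum_nm_n^{-1/n}=\infty$. Then a smooth function $\Phi$ on an interval with $|\Phi^{(n)}|\le C^{n+1}m_n$ for all $n$ is zero if its Taylor series at one point is zero.

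\begin{proof}[Proof of Lemma~\ref{lem:poly}]
By polarization, the algebra is spanned by the powers $a^n$ with $a\in\A$ and $n\ge0$. These lie in $\Hc(\A)$ by \eqref{eq:ridge}. Let $\Lambda$ be a continuous linear functional on $\Hc(\A)$ that annihilates them. Fix $a\in\A$ and put $\Phi(t):=\Lambda(e^{\mathrm{i}ta})$.

By Taylor's formula, $t\mapsto e^{\mathrm{i}t(\cdot)}$ is $n$ times differentiable as a map into $\mathscr{B}^k_{n+2}(\R)$. Thus $\Phi$ is smooth, with $\Phi^{(n)}(t)=\Lambda((\mathrm{i}a)^ne^{\mathrm{i}ta})$. In particular, $\Phi^{(n)}(0)=0$ for all $n$. Moreover, \eqref{eq:ridge} with $c=n$ gives
\[
|\Phi^{(n)}(t)|\le C(1+n+|t|)^k\,m_n(a).
\]
The sequence $(m_n(a))_n$ is a supremum of geometric sequences, so it is logarithmically convex. The Denjoy--Carleman theorem on bounded intervals yields $\Phi=0$. By Lemma~\ref{lem:comp}(iii), $\Lambda$ vanishes on $\Cy(\A)$. The claim follows from the Hahn--Banach theorem.
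\end{proof}

\section{Proof for Section~\ref{sec:uat}}\label{app:c}

Let $w(s):=(1+|s|)^c$ and $\widehat F(\xi):=\int e^{-\mathrm{i}\xi s}F(s)\,ds$. We use Wiener's local division lemma in the Beurling algebra $L^1(w\,ds)$ (see \cite{RS}). It states that, if $F\in L^1(w\,ds)$ and $\widehat F(\xi)\ne0$, then some $G\in L^1(w\,ds)$ satisfies $\widehat G\widehat F=1$ near $\xi$.

\begin{proof}[Proof of Lemma~\ref{lem:nn}]
Since $\|h(\cdot)y\|_\Psi=\|h\|_\Psi\|y\|_Y$ and $\mathcal{L}$ is dense, it suffices to treat $Y=\mathcal{L}=\R$. The FNNs lie in $\Hc(\A)$ by \eqref{eq:ridge}. Let $\Lambda$ be a continuous linear functional on $\Hc(\A)$ that annihilates them, and fix $a\in\A$.

The functional $\lambda(h):=\Lambda(h\circ a)$ is continuous on $\mathscr{B}^k_c(\R)$ and annihilates all translates of $\rho$. The map $h\mapsto(h^{(j)}/w)_{j\le k}$ embeds $\mathscr{B}^k_c(\R)$ isometrically into $C_0(\R)^{k+1}$. By the Hahn--Banach and Riesz theorems,
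\[
\lambda(h)=\sum_{j=0}^k\int h^{(j)}\,d\mu_j,\qquad\text{with }\int w\,d|\mu_j|<\infty.
\]
Let $\phi$ be the Gaussian density and put $F(b):=\lambda(\phi(\cdot+b))$. Since $w$ is even and submultiplicative, Fubini's theorem gives $F\in L^1(w\,ds)$ and
\[
(F*\rho)(t)=\int\phi(r)\,\lambda\big(\rho(\cdot+t-r)\big)\,dr=0,\qquad\widehat F(\xi)=\widehat\phi(\xi)\,\lambda(e^{\mathrm{i}\xi(\cdot)}).
\]
Suppose that $\lambda(e^{\mathrm{i}\xi(\cdot)})\ne0$, and take $G$ from the division lemma. Every Schwartz function $\sigma$ with $\widehat\sigma$ supported close enough to $\xi$ then satisfies $\sigma*\rho=\sigma*G*F*\rho=0$. So $\xi\notin\supp\widehat\rho$.

We have shown that $\Lambda(e^{\mathrm{i}\xi a})=0$ for all $\xi\in\supp\widehat\rho$ and $a\in\A$. If $\A$ is a vector space and $\rho$ is not a polynomial, then $\supp\widehat\rho$ contains a non-zero point, and we replace $a$ by its real multiples. In the other case, $\supp\widehat\rho$ contains an interval around $0$, and we replace $a$ by its integer multiples. Either way, $\Lambda(e^{\mathrm{i}ta})=0$ for all $t\in\R$ and $a\in\A$. Since $\A$ is a group, Lemma~\ref{lem:comp}(iii) shows that $\Lambda$ vanishes on $\Cy(\A)$. The Hahn--Banach theorem completes the proof.
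\end{proof}

\end{document}
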